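# Bernstein–von Mises Theorem in Incidental Parameter Problems with Polylogarithmically Many Replicates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inference on a Euclidean parameter shared by $n$ units, each of which has its own unknown nuisance parameter and is observed $T$ times. Maximum likelihood has a bias of order $1/T$, and a bias correction of any fixed order requires $T$ to grow as a power of $n$. We show that no correction is needed if the nuisance parameters receive a Dirichlet process prior. In analytic models with scalar nuisance parameters, the marginal posterior satisfies a Bernstein–von Mises theorem with the efficient variance as soon as $T/(\log n)^3\to\infty$, uniformly over deterministic values of the nuisance parameters. The Kiefer–Wolfowitz estimator is efficient under the same condition. In a binary response example, no method attains the parametric rate if $T\le(\log n)^{1/2-\varepsilon}$.

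## 1 Introduction

In an incidental parameter problem, many units share a parameter $\theta$, and every unit also has a nuisance parameter of its own, called its effect. Neyman and Scott [24] observed that likelihood methods can then fail, because information on the effects does not accumulate as units are added. With $n$ units observed $T$ times each, the maximum likelihood estimator of $\theta$ typically has a bias of order $1/T$ and a standard deviation of order $(nT)^{-1/2}$. Its confidence intervals are valid only if $T\gg n$.

Applications rarely meet this requirement. Economic panels follow thousands of households over a modest number of periods, and stratified medical studies have many small strata. Modified likelihoods, projected scores and the jackknife remove the leading bias and relax the requirement to $T\gg n^{1/3}$ [14, 22, 27]. Corrections of higher order [3, 8] relax it to $T\gg n^c$, where $c>0$ depends on the order.

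A Bayesian would integrate the effects out. Independent priors on the effects leave a bias of order $1/T$, unless they are tailored to the model, in which case one again arrives at $T\gg n^{1/3}$ [1, 7, 21]. A common alternative is to treat the effects as a sample from an unknown distribution $G$, and either to give $G$ a Dirichlet process prior [19] or to maximize over it [16, 18]. Arellano and Bonhomme [1] showed that a parametric family for $G$ generally leaves the $1/T$ bias in place, and that this term shrinks as the family is enlarged. This leaves open what the fully nonparametric procedure achieves. Does it remove the bias at every order, and how many replicates are needed before its credible sets become confidence sets?

We address these questions in the model with independent observations
$$
Y_{it}\sim f_{\theta,\alpha_i},\qquad i=1,\dots,n,\quad t=1,\dots,T, \tag{1.1}
$$
where $f_{\theta,\alpha}$ depends analytically on its parameters. The true effects are arbitrary deterministic points of a compact set. We take $T\le n$, which is the range in which the bias matters.

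Our main result is Theorem 2.3, a Bernstein–von Mises (BvM) theorem with an error bound. For scalar effects and a Dirichlet process prior, it bounds the expected total variation distance between the posterior of $\theta$ and the efficient normal distribution by a multiple of
$$
\bigl((\log n)^3/T\bigr)^{1/4}.
$$
Theorem 5.1 is the counterpart for the Kiefer–Wolfowitz estimator. Proposition 3.1 shows that $T$ must in general grow like a power of $\log n$, whatever method is used.

The proof adapts the idea of Magra, van der Vaart and van Zanten [23], who build on Castillo [4]. They move $\theta$ and the nuisance parameter together along the least favorable direction. The prior must be insensitive to this move, and a bias term must be small. They also show that the structure of a model can control the bias term in place of a contraction rate. We move all $n$ effects at once. A Dirichlet process prior hardly notices, because the effects take few distinct values. The bias term is nearly centered when the data come from the prior, and an information inequality carries this property over to the true distribution. No contraction rate for $G$ is used.

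For fixed $T$, efficiency in semi-parametric mixtures is known in special models, both for maximum likelihood [28] and for the posterior [10]. The latter paper also transforms the atoms of a discrete prior. For growing $T$, Hahn and Moon [13] obtain a logarithmic requirement when the effects take finitely many separated values. Identified sets can shrink exponentially in $T$ [6], and iterated bias corrections can leave very little bias [9]. We know of no earlier normal limit for a posterior, or for the Kiefer–Wolfowitz estimator, in a general model with unrestricted effects and $T$ below every power of $n$.

Several of these papers allow serial dependence or arbitrary unit-specific covariates, which we do not. For vector effects our BvM theorem needs a covering condition. We do not determine the optimal power of $\log n$.

### 1.1 Organization of the paper

Section 2 contains the general theorem. Section 3 treats examples and the lower bound, Section 4 specific priors, and Section 5 the Kiefer–Wolfowitz estimator. The longer proofs are collected in Section 6.

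### 1.2 Notation

We write $L=\log n$ and assume throughout that $n$ is sufficiently large. The Euclidean and operator norms are $|\cdot|$ and $\|\cdot\|$. The total variation distance is the $L^1$ distance between densities, $\mathrm{KL}$ is the Kullback–Leibler divergence, and $d_W$ is the Wasserstein distance of order one. The positive constants $c,C$, and those implicit in $\lesssim$, may change from line to line. They do not depend on $n$, $T$ or the true parameters.

## 2 General results

Let $\Theta\subset\mathbb R^k$ and $A\subset\mathbb R^d$ be compact rectangles with nonempty interiors, and write $\zeta=(\theta,\alpha)\in\mathcal Z=\Theta\times A$. The $f_\zeta$ are positive densities with respect to a $\sigma$-finite measure $\mu$. Put $\ell_\zeta=\log f_\zeta$ and $P_\zeta g=\int gf_\zeta\,d\mu$, and let $\dot\ell_\zeta$ be the gradient in $\zeta$.

A row $Y_i=(Y_{i1},\dots,Y_{iT})$ has density $p_\zeta=f_\zeta^{\otimes T}$. We use $E_\zeta$ and $\Pr_\zeta$ for a single row, and set $p_{\theta,G}=\int p_{\theta,\alpha}\,dG(\alpha)$.

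The true values satisfy $\theta_0\in\Theta_0$ and $\alpha_{01},\dots,\alpha_{0n}\in A_0$, for fixed compact subsets $\Theta_0$ and $A_0$ of the interiors of $\Theta$ and $A$. They may change with $n$. We put $\zeta_{0i}=(\theta_0,\alpha_{0i})$, and write $\mathbb P_0$ and $\mathbb E_0$ for the true law of the data $Y$.

**Assumption 2.1.**

1. There are $r>0$ and a measurable function $M\ge1$ such that every map $\zeta\mapsto\ell_\zeta(y)$ extends holomorphically to the complex $r$-neighborhood of $\mathcal Z$, with $|\dot\ell_\zeta(y)|\le M(y)$ there, and $\sup_{\zeta\in\mathcal Z}P_\zeta e^{rM}<\infty$.
2. The map $\zeta\mapsto P_\zeta$ is injective on $\mathcal Z$, and $I_\zeta=P_\zeta\dot\ell_\zeta\dot\ell_\zeta^\top$ is nonsingular for all $\zeta\in\mathcal Z$.

Partition $I_\zeta$ into blocks corresponding to $\theta$ and $\alpha$. The least favorable direction, the efficient score and the efficient information are
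$$
\gamma_\zeta=I_{\alpha\alpha}^{-1}I_{\alpha\theta},\qquad 
\tilde\ell_\zeta=\nabla_\theta\ell_\zeta-\gamma_\zeta^\top\nabla_\alpha\ell_\zeta,\qquad 
\tilde I_\zeta=P_\zeta\tilde\ell_\zeta\tilde\ell_\zeta^\top .
$$
Define
$$
U_\zeta(Y_i)=\sum_{t=1}^T\tilde\ell_\zeta(Y_{it}),\qquad 
I_n=T\sum_{i=1}^n\tilde I_{\zeta_{0i}},\qquad 
\Delta_n=I_n^{-1}\sum_{i=1}^nU_{\zeta_{0i}}(Y_i).
$$
The matrix $I_n^{-1}$ is the Cramér–Rao bound for $\theta$ in (1.1). We say that the *BvM theorem holds* if
$$
\mathcal E_n:=\mathbb E_0\bigl\|\Pi(\theta\in\cdot\mid Y)-N(\theta_0+\Delta_n,I_n^{-1})\bigr\|_{\rm TV}\to0 . \tag{2.1}
$$
By Lyapunov's theorem, $I_n^{1/2}\Delta_n$ is asymptotically standard normal. Hence (2.1) implies that equal-tailed credible intervals for the coordinates of $\theta$ have asymptotically exact coverage.

The efficient score depends on the unknown effect. The first lemma approximates it by a statistic that is linear in $\theta$, free of $\alpha$, and almost unbiased.

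**Lemma 2.2.** *Let Assumption 2.1 hold. There is a constant $C_0$ such that, for $C_0L^2\le T\le n$, there exist statistics $\hat\zeta$, $S$ and $W$ of a single row with the following properties, for all $\zeta\in\mathcal Z$ and $x>0$.*

1. *$\Pr_\zeta(T|\hat\zeta-\zeta|^2>x)\le Ce^{-cx}$.*
2. *$W$ is a symmetric $k\times k$ matrix with eigenvalues in $[cT,CT]$, and $E_\zeta\|W-T\tilde I_\zeta\|^2\le CT$.*
3. *The vector $R_\zeta=S-W\theta-U_\zeta$ satisfies $|E_\zeta R_\zeta|\le C/n$ and $\Pr_\zeta(|R_\zeta|>x)\le Ce^{-cx}$.*

*Moreover, $J_n=\sum_iW(Y_i)$ and $\hat\theta_n=J_n^{-1}\sum_iS(Y_i)$ satisfy*
$$
\sqrt{nT}\,\mathbb E_0|\hat\theta_n-\theta_0-\Delta_n|+\frac{\mathbb E_0\|J_n-I_n\|}{nT}\lesssim T^{-1/2}. \tag{2.2}
$$

The construction estimates a power series term by term on independent blocks. This device is not new; see [20], and [3] for related orthogonalizations in panels. Here it is a tool of proof, and the posterior makes no use of it.

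We consider *clustering priors*. The parameter $\theta$ has density $\pi$. Independently, the units are divided into $K$ blocks by an exchangeable random partition. The units of a block share one effect, and the block effects are i.i.d. with density $\nu$. We assume that $\pi$ and $\nu$ are fixed, positive and continuously differentiable on $\Theta$ and $A$.

Let $\mathbb M$ be the marginal law of $Y$ under the prior. Let $\bar{\mathbb P}_0$ be the law obtained from $\mathbb P_0$ by permuting the rows uniformly at random. The prior enters our bound through
$$
\kappa_n=\log E_\Pi e^K,\qquad D_n=1+\mathrm{KL}(\bar{\mathbb P}_0\,\|\,\mathbb M).
$$

**Theorem 2.3.** *Let Assumption 2.1 hold and let $C_0L^2\le T\le n$. For every clustering prior,*
$$
\mathcal E_n\lesssim\sqrt{\frac{D_n}{T}}+\frac{\kappa_n}{\sqrt{nT}} .
$$

The second term measures the sensitivity of the prior to a least favorable shift, and the first bounds the bias. Independent priors on the effects have $K=n$, and then the second term is $\sqrt{n/T}$, the classical order of the standardized bias.

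To bound $D_n$, suppose that under the prior the effects are i.i.d. from a random distribution $G$ that is independent of $\theta$. We require that, for all $N\ge1$, all $0<\varepsilon<1/2$ and every distribution $G'$ on $A$ with at most $N$ support points,
$$
\Pi\bigl(d_W(G,G')\le\varepsilon\bigr)\ge\exp\bigl(-CN\log(N/\varepsilon)\bigr). \tag{2.3}
$$
Put $\delta_n=\sqrt{L/T}$. Let $N_n$ be the smallest number of cubes of side $2\delta_n$, with centers in $A$, that cover the true effects.

**Lemma 2.4.** *If Assumption 2.1 and (2.3) hold and $C_0L^2\le T\le n$, then $D_n\lesssim N_nL^{d+1}$.*

**Corollary 2.5.** *Let Assumption 2.1 hold and let $T\le n$. Consider a clustering prior that satisfies (2.3) and $\kappa_n\lesssim L$.*

1. *If $d=1$ and $T/L^3\to\infty$, then $\mathcal E_n\lesssim(L^3/T)^{1/4}$, uniformly over $\Theta_0\times A_0^n$.*
2. *For general $d$, the BvM theorem holds if $N_nL^{d+1}/T\to0$.*

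*Proof.* In both cases $T/L^2\to\infty$ and $\kappa_n/\sqrt{nT}\lesssim L/T$. Theorem 2.3 and Lemma 2.4 therefore give $\mathcal E_n\lesssim(N_nL^{d+1}/T)^{1/2}$. If $d=1$, then $N_n\lesssim\sqrt{T/L}$ for every configuration of the effects. ∎

In the second case a power of $\log n$ suffices whenever the effects lie in a fixed set of upper box dimension less than two. If they lie on a curve of bounded length, the condition is $T\gg L^{2d+1}$. If they take $H$ values, however close together, it is $T\gg HL^{d+1}$.

## 3 Example Applications

### 3.1 Exponential families

Let $f_\zeta(y)=\exp\{\eta(\zeta)^\top s(y)-b(\eta(\zeta))\}$ be a submodel of a minimal exponential family. Suppose that $\eta$ is real analytic near $\mathcal Z$, is injective on $\mathcal Z$ with injective derivative, and takes values in the interior of the natural parameter space. Then Assumption 2.1 holds with $M=C(1+|s|)$.

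This covers the original Neyman–Scott model $N(\alpha_i,\theta)$, gamma strata with a common shape, and curved families in which no conditional likelihood eliminates the effects.

### 3.2 Binary response panels

Let $Y_{it}=(X_{it},B_{it})$, where $B_{it}$ is binary and
$$
\Pr(B_{it}=1\mid X_{it})=F(\alpha_i+\theta^\top X_{it}).
$$
Assume that $F:\mathbb R\to(0,1)$ is real analytic with $F'>0$, as for the probit link. Let the covariates be i.i.d. and bounded, with nonsingular covariance.

Assumption 2.1 holds with a constant $M$. Indeed, the probabilities determine the linear index, and the information matrix is $E[w(X)\tilde X\tilde X^\top]$ for $\tilde X=(X^\top,1)^\top$ and a positive weight $w$. The covariate law cancels from the posterior and need not be known. Thus $T\gg L^3$ suffices.

The covariates may also depend on the effects. For instance, let $X_{it}$ be Bernoulli with parameter $h(\alpha_i)$, where $h$ is an unknown monotone function bounded away from 0 and 1. Regard $(\alpha_i,h(\alpha_i))$ as an effect in $\mathbb R^2$. These points lie on a curve of bounded length, so Corollary 2.5 applies if $T\gg L^5$.

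### 3.3 Grouped survival data

Let $Y_{it}$ be a pair of independent indicators that vanish with probabilities $e^{-\alpha_i}$ and $e^{-\theta\alpha_i}$. They record whether a control and a treated subject have failed by a fixed time, and $\theta$ is the hazard ratio.

Take $\Theta=[1,2]$, $\Theta_0=[1.2,1.8]$, $A=[1/2,3]$ and $A_0=[1,2]$. This is a special case of Section 3.1, so $T\gg L^3$ suffices. The next proposition is a quantitative version of the fixed-$T$ identification failures studied in [5].

**Proposition 3.1.** *In this model there is a constant $C$ such that, for all $n\ge1$, $T\ge2$ and every estimator $\theta^*$,*
$$
\sup_{\Theta_0\times A_0^n}\mathbb P_0\bigl(|\theta^*-\theta_0|\ge e^{-CT^2\log T}\bigr)\ge\tfrac12 .
$$
*In particular, if $T\le L^{1/2-\varepsilon}$, no estimator converges uniformly at any polynomial rate in $n$.*

*Proof.* The density $p_{\theta,G}$ is determined by the $N=(T+1)^2$ numbers $\int e^{-(j+l\theta)\alpha}\,dG(\alpha)$, for $0\le j,l\le T$. Let $G$ have weight vector $w$ on the points $1+s/N$, for $0\le s<N$. These numbers then form the vector $V_\theta w$, where $V_\theta$ has entries $e^{-(j+l\theta)(1+s/N)}$.

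Take $\theta_1=\sqrt2$. Since $|j^2-2l^2|\ge1$ for nonzero integer pairs, the exponents $j+l\theta_1$ are separated by at least $1/(3T)$. They lie in $[0,N]$. Up to the row factors $e^{-(j+l\theta_1)}$, the matrix $V_{\theta_1}$ is a Vandermonde matrix with nodes $e^{-(j+l\theta_1)/N}\in[e^{-1},1]$, separated by at least $1/(9TN)$. Lagrange interpolation bounds the entries of its inverse by $e^N(18TN)^N$. Hence $\|V_{\theta_1}^{-1}\|\le e^{C'T^2\log T}$.

We also have $\|V_\theta-V_{\theta_1}\|\le2TN|\theta-\theta_1|$. Let $w_1$ be uniform and let $\theta_2=\theta_1+2e^{-CT^2\log T}$. For large $C$, the vector $w_2=V_{\theta_2}^{-1}V_{\theta_1}w_1$ exists and is within $1/N$ of $w_1$. It is therefore nonnegative, and the row $j=l=0$ shows that it sums to one.

If the effects are drawn i.i.d. from $w_1$ under $\theta_1$, and from $w_2$ under $\theta_2$, the data have the same law. Under one of the two, $\theta^*$ errs by at least $|\theta_2-\theta_1|/2$ with probability at least $1/2$. The supremum over the effects is at least their average. ∎

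## 4 Results for specific priors

### 4.1 Dirichlet process priors

Let $G$ be a Dirichlet process with base measure $\tau\nu$, for a fixed $\tau>0$. The ties among the effects make this a clustering prior.

**Proposition 4.1.** *This prior satisfies (2.3) and $\kappa_n\lesssim L$. Hence Corollary 2.5 applies.*

*Proof.* The number of blocks is a sum of independent Bernoulli variables with means $\tau/(\tau+i-1)$, for $i\le n$ (see [12, Chapter 4]). Therefore $\kappa_n\le(e-1)\sum_i\tau/(\tau+i-1)\lesssim L$.

Write $G=\sum_jV_j\prod_{l<j}(1-V_l)\delta_{a_j}$, with independent $V_j\sim\mathrm{Beta}(1,\tau)$ and $a_j\sim\nu$. The distribution $G'$ has the same form, with atoms $a_1',\dots,a_N'$ and fractions $v_j\in[0,1]$, where $v_N=1$.

Suppose that $|V_j-v_j|\le s$ and $|a_j-a_j'|\le s$ for all $j\le N$. The two stick-breaking labels can then be coupled to differ with probability at most $Ns$, so $d_W(G,G')\le s+Ns\operatorname{diam}A$. The $2N$ events are independent, and each has probability at least $cs^{\max(\tau,d)}$. Taking $s=c\varepsilon/N$ gives (2.3). ∎

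### 4.2 Finite mixtures of random order

Let $G$ have $H$ atoms, where $H-1$ is Poisson. Given $H$, let the atoms be i.i.d. from $\nu$ and the weights uniform on the simplex.

**Proposition 4.2.** *This prior satisfies (2.3) and $\kappa_n\lesssim1$. Hence Corollary 2.5 applies.*

*Proof.* The first claim follows from three bounds. We have $\Pi(H=N)\ge e^{-CN\log(2N)}$. Given $H=N$, the weights lie within $\ell^1$ distance $2s$ of a given probability vector $w'$ with probability at least $s^{N-1}$, as is seen by shrinking the simplex towards $w'$ by the factor $s$. The atoms lie within $s$ of given points with probability at least $(cs^d)^N$. Take $s=c\varepsilon$. The second claim follows from $K\le H$. ∎

## 5 The Kiefer–Wolfowitz estimator

Let $(\check\theta,\check G)$ be any maximizer of $\prod_ip_{\theta,G}(Y_i)$ over $\theta\in\Theta$ and all distributions $G$ on $A$. A maximizer exists by compactness. The least favorable shift applies to it as well.

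**Theorem 5.1.** *Let Assumption 2.1 hold, with $d=1$, $T\le n$ and $T/L^3\to\infty$. Then, uniformly over $\Theta_0\times A_0^n$,*
$$
\sqrt{nT}\,(\check\theta-\theta_0-\Delta_n)=O_{\mathbb P_0}\bigl((L^3/T)^{1/4}\bigr).
$$
*In particular, $I_n^{1/2}(\check\theta-\theta_0)$ is asymptotically standard normal.*

## 6 Proofs

Throughout, $G_n$ is the empirical distribution of the true effects and $p_0=p_{\theta_0,G_n}$.

### 6.1 Preliminary bounds

For $\zeta\in\mathcal Z$ and complex $z$ with $|z|<r$, we have $|f_{\zeta+z}|\le f_\zeta e^{|z|M}$. By Cauchy's estimates, the derivatives of $\ell_\zeta$ of any fixed positive order are bounded by a multiple of $M$ on a smaller neighborhood of $\mathcal Z$. We may therefore differentiate under the integral sign.

It follows that $P_\zeta\dot\ell_\zeta=0$, and that $I_\zeta^{-1}$, $\gamma_\zeta$ and $\tilde I_\zeta$ extend to bounded holomorphic functions near $\mathcal Z$. On $\mathcal Z$, the eigenvalues of $\tilde I_\zeta$ are bounded away from zero.

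The inequality $e^{2x}\le1+2x+2x^2e^{2|x|}$ shows that, for a complex function $u$ and $s\le r/4$,
$$
|u|\le sM\ \text{ and }\ |P_\zeta u|\le s^2\quad\Longrightarrow\quad P_\zeta|e^u|^2\le e^{Cs^2}. \tag{6.1}
$$
Applying this to $u=\ell_{\zeta+z}-\ell_\zeta$ gives an $r_0>0$ such that
$$
E_\zeta|p_{\zeta+z}/p_\zeta|^2\le e^{CT|z|^2},\qquad |z|\le r_0 . \tag{6.2}
$$
Since $\mathcal Z$ is convex and compact, for $\zeta,\zeta'\in\mathcal Z$,
$$
\|p_\zeta-p_{\zeta'}\|_1\le CT|\zeta-\zeta'|,\qquad 
\Bigl|\log\frac{p_\zeta}{p_{\zeta'}}(y)\Bigr|\le C\sum_{t}M(y_t). \tag{6.3}
$$

Finally, put $h(s)=\min(s,s^2)$. Let $\bar e$ be the average of $g(Y_t)-P_\zeta g$ over $m$ observations from $P_\zeta$, where $|g|\le CM$. Bernstein's inequality for subexponential variables gives
$$
\Pr\bigl(m\,h(|\bar e|)>x\bigr)\le Ce^{-cx}. \tag{6.4}
$$

### 6.2 Proof of Lemma 2.2

**Local inversion.** For $\xi\in\mathcal Z$, put $\psi_\xi=I_\xi^{-1}\dot\ell_\xi$. Its first $k$ coordinates equal $\tilde I_\xi^{-1}\tilde\ell_\xi$. On $\mathcal Z$ we have $|\psi_\xi|\le CM$ and $|\psi_\xi-\psi_\zeta|\le CM|\xi-\zeta|$.

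The map $m_\xi(z)=\int\psi_\xi f_{\xi+z}\,d\mu$ is holomorphic and bounded on $|z|<r_0$, uniformly in $\xi$. It vanishes at zero, where its derivative is the identity. Hence there is an $r_1>0$, independent of $\xi$, such that its derivative is within $1/2$ of the identity on $|z|\le r_1$.

On this ball $m_\xi$ is injective, and its image contains the ball of radius $r_1/2$. By Cauchy's estimates and polarization, the inverse has an expansion
$$
m_\xi^{-1}(v)=v+\sum_{j\ge2}c_j^\xi[v,\dots,v], \tag{6.5}
$$
where the $c_j^\xi$ are real $j$-linear maps of norm at most $C_1^j$. Fix $0<\eta\le r_1/4$ with $C_1\eta\le1/2$.

**A pilot estimator.** There is a vector-valued function $\phi$ with $|\phi|\le CM$ such that
$$
|P_\zeta\phi-P_{\zeta'}\phi|\ge c|\zeta-\zeta'|\qquad\text{on }\mathcal Z^2 .
$$
Indeed, near a diagonal point $(\xi,\xi)$ the function $\psi_\xi$ has this property. Near any other point an indicator function has it, by identifiability and continuity. We cover $\mathcal Z^2$ by finitely many such neighborhoods and stack the functions.

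Split the row into two halves whose sizes differ by at most one. For a half $B$, let $\xi\in\mathcal Z$ be a measurable minimizer of $|\bar\phi-P_\xi\phi|$, where $\bar\phi$ is the average of $\phi$ over the *other* half. Under $\Pr_\zeta$, the error $\delta=|\xi-\zeta|$ is at most $C\min(1,|\bar\phi-P_\zeta\phi|)$. By (6.4),
$$
\Pr\nolimits_\zeta(T\delta^2>x)\le Ce^{-cx}. \tag{6.6}
$$
Taking $\hat\zeta$ to be either of the two pilots proves part 1.

**Construction.** Let $q=\lceil3L\rceil$. Choose $q$ disjoint blocks in $B$, the first two of size at least $T/10$ and the others of size at least $T/(10q)$. Let $\bar v_g$ be the average of $\psi_\xi$ over block $g$, and let $v_g$ be its projection on the ball of radius $\eta$. With $\bar\psi_\xi$ the average over all of $B$, define
$$
\tilde\zeta=\xi+\bar\psi_\xi+\sum_{j=2}^qc_j^\xi[v_1,\dots,v_j].
$$
Let $\tilde\theta$ consist of the first $k$ coordinates of $\tilde\zeta$. Put $W_B=|B|\tilde I_\xi$ and $S_B=W_B\tilde\theta$, and let $W$ and $S$ be the sums over the two halves. Part 2 follows from (6.6) and the Lipschitz continuity of $\tilde I$.

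The vector $R_\zeta$ is the sum over the two halves of
$$
R_B=W_B(\tilde\theta-\theta)-\sum_{t\in B}\tilde\ell_\zeta(Y_t).
$$

**Bias.** Condition on $\xi$, and suppose first that $\delta\le\eta/4$. Then $v=P_\zeta\psi_\xi=m_\xi(\zeta-\xi)$ satisfies $|v|\le\eta/2$. The $\bar v_g$ are independent with mean $v$ and bounded second moments. By (6.4) and the Cauchy–Schwarz inequality, $|E(v_g\mid\xi)-v|\le Ce^{-cT/q}$. Multilinearity and (6.5) now give
$$
|E_\zeta(\tilde\zeta\mid\xi)-\zeta|\le\sum_{j>q}(C_1\eta)^j+Ce^{-cT/q}\sum_{j\ge2}jC_1^j\eta^{j-1}\lesssim2^{-q}+e^{-cT/q}.
$$
This is $O(n^{-2})$ if $C_0$ is large enough.

The event $\delta>\eta/4$ has probability at most $Ce^{-cT}$, and on it the conditional bias is bounded. Since $W_B$ is a function of $\xi$ and $\|W_B\|\lesssim T\le n$, we obtain $|E_\zeta R_B|\lesssim1/n$.

**Tails.** We have $|P_\zeta\psi_\xi-(\zeta-\xi)|\lesssim\delta^2$. For small $\delta$ this is Taylor's formula, and otherwise the left side is bounded. Define $e_1,\dots,e_4$ by
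$$
\delta e_1=\bar\psi_\xi-\bar\psi_\zeta-P_\zeta\psi_\xi,\qquad e_2=\bar\psi_\zeta,\qquad e_{2+g}=\bar v_g-P_\zeta\psi_\xi\quad(g=1,2),
$$
with $e_1=0$ if $\delta=0$. Given $\xi$, each $e_l$ is an average as in (6.4), with $m\ge T/10$.

The multilinear sum in $\tilde\zeta$ is at most $2C_1^2|v_1||v_2|$ in norm. Hence
$$
|\tilde\zeta-\zeta-\bar\psi_\zeta|\lesssim\delta|e_1|+\delta^2+|v_1||v_2| .
$$
The sum $\sum_{t\in B}\tilde\ell_\zeta(Y_t)$ equals $|B|\tilde I_\zeta$ times the first $k$ coordinates of $\bar\psi_\zeta$, and $\|\tilde I_\xi-\tilde I_\zeta\|\lesssim\delta$. Moreover, $\delta$ is bounded and $|v_g|\le\min(\eta,C\delta+|e_{2+g}|)$ for $g=1,2$. Therefore
$$
|R_B|\lesssim T\bigl(\delta|e_1|+\delta|e_2|+\delta^2+|v_1||v_2|\bigr)\lesssim T\delta^2+\sum_{l=1}^4T\,h(|e_l|).
$$
By (6.4) and (6.6), this completes the proof of part 3.

**Proof of (2.2).** The definitions give
$$
\hat\theta_n-\theta_0-\Delta_n=J_n^{-1}\Bigl(\sum_iR_{\zeta_{0i}}(Y_i)+(I_n-J_n)\Delta_n\Bigr).
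$$
Here $\|J_n^{-1}\|\lesssim1/(nT)$, and the sum has second moment $O(n)$. Also $\mathbb E_0\|J_n-I_n\|^2\lesssim n^2T$ and $\mathbb E_0|\Delta_n|^2\lesssim1/(nT)$. The Cauchy–Schwarz inequality gives (2.2). ∎

For later use, note that part 3 implies, for every coordinate $R$ of $R_\zeta$,
$$
E_\zeta e^{\lambda R}\le\exp\bigl(C\lambda^2+C|\lambda|/n\bigr),\qquad|\lambda|\le c . \tag{6.7}
$$

### 6.3 Proof of Theorem 2.3

We may assume that $D_n\le T$, since $\mathcal E_n\le2$. Write $\zeta_i=(\theta,\alpha_i)$.

**Step 1: passing from the prior to the true law.** Let $\mathbb B$ be the joint law of the parameters, the partition and the data in the Bayesian model. Let $\mathbb Q$ be their joint law when $Y\sim\bar{\mathbb P}_0$ and the other variables are drawn from the posterior. The two laws have the same conditional distribution given $Y$, so $\mathrm{KL}(\mathbb Q\|\mathbb B)\le D_n$.

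The posterior is equivariant under permutations of the units. For every nonnegative $F$ that is invariant under such permutations, the variational inequality for relative entropy therefore gives
$$
\mathbb E_0E(F\mid Y)=\mathbb QF\le D_n+\log\mathbb Be^F. \tag{6.8}
$$
This takes the place of the remaining mass argument in [23]. We apply it three times.

First, the choice $F=K$ yields
$$
\mathbb E_0E(K\mid Y)\le D_n+\kappa_n. \tag{6.9}
$$

Second, let $F$ be $\lambda$ times the absolute value of a coordinate of $\sum_iR_{\zeta_i}(Y_i)$. Under $\mathbb B$ the rows are independent given the parameters. By (6.7), $\log\mathbb Be^F\le\log2+Cn\lambda^2+C\lambda$. The choice $\lambda=c\sqrt{D_n/n}\le c$ yields
$$
\mathbb E_0E\Bigl(\Bigl|\sum_iR_{\zeta_i}(Y_i)\Bigr|\ \Big|\ Y\Bigr)\lesssim\sqrt{nD_n}. \tag{6.10}
$$

Third, fix a small $\varepsilon>0$. Choose smooth functions $\chi_0$ and $\chi$ with values in $[0,1]$ and compact supports in the interiors of $\Theta$ and $A$. Let them equal one on the closed $2\varepsilon$-neighborhoods of $\Theta_0$ and $A_0$. With $a_1,\dots,a_K$ the block effects, put
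$$
w=\chi_0(\theta)\prod_{b=1}^K\chi(a_b),\qquad\omega=E(1-w\mid Y).
$$
By Lemma 2.2, the event $\mathcal A=\{\max_i|\hat\zeta(Y_i)-\zeta_i|>\varepsilon\}$ has $\mathbb B$-probability at most $Cne^{-cT}\le Ce^{-c'T}$. Taking $F=c'T1_{\mathcal A}$ in (6.8) gives $\mathbb E_0\Pi(\mathcal A\mid Y)\lesssim D_n/T$.

In the same way, $\max_i|\hat\zeta(Y_i)-\zeta_{0i}|\le\varepsilon$ except on an event of $\mathbb P_0$-probability at most $Ce^{-c'T}$. If this inequality holds and $\mathcal A$ does not occur, then $w=1$. Hence
$$
\mathbb E_0\,\omega\lesssim D_n/T. \tag{6.11}
$$

**Step 2: the least favorable shift.** The joint posterior density of $\theta$, the partition $\mathcal P$ and the block effects is
$$
g(\theta,\mathcal P,a)\propto\pi(\theta)\,\Pi(\mathcal P)\prod_{b=1}^K\Bigl(\nu(a_b)\prod_{i\in\text{block }b}p_{\theta,a_b}(Y_i)\Bigr).
$$
Put $\rho(\theta)=\sum_{\mathcal P}\int wg\,da$. This function is continuously differentiable with compact support. It lies below the marginal posterior density of $\theta$ and has integral $1-\omega$.

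Let $\gamma^{(l)}_\zeta$ be column $l$ of $\gamma_\zeta$. Because $w$ vanishes near the boundary of $A^K$, divergences integrate to zero, and so
$$
\partial_{\theta_l}\rho=\sum_{\mathcal P}\int\Bigl(\partial_{\theta_l}(wg)-\sum_{b=1}^K\operatorname{div}_{a_b}\bigl(\gamma^{(l)}_{\theta,a_b}\,wg\bigr)\Bigr)\,da .
$$
This is the infinitesimal form of shifting $\theta$ by $s$ and every block effect by $-\gamma_{\theta,a_b}s$.

The derivatives that fall on the likelihood add up to $wg$ times coordinate $l$ of $\sum_iU_{\zeta_i}(Y_i)$. Those that fall on $\pi$, $\nu$, $w$ or $\gamma$ add up to at most $CKg$ in absolute value. By the definition of $R_\zeta$,
$$
\sum_iU_{\zeta_i}(Y_i)+J_n(\theta-\hat\theta_n)=-\sum_iR_{\zeta_i}(Y_i).
$$
Consequently,
$$
\int\bigl|\nabla\rho+J_n(\theta-\hat\theta_n)\rho\bigr|\,d\theta\lesssim E\Bigl(\Bigl|\sum_iR_{\zeta_i}(Y_i)\Bigr|+K\ \Big|\ Y\Bigr). \tag{6.12}
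$$

**Step 3: total variation.** We use the Gaussian $L^1$ Poincaré inequality [25, Theorem 2.2]. It states that
$$
E|u(Z)-Eu(Z)|\le\sqrt{\pi/2}\;E|\nabla u(Z)|
$$
for a standard normal vector $Z$ and a compactly supported $C^1$ function $u$. (Integration by parts is also the basis of the semi-parametric BvM theorems in [26].)

Let $\varphi$ be the density of $N(\hat\theta_n,J_n^{-1})$. We apply the inequality to $u=\rho/\varphi$, after an affine change of variables. Since $\varphi\nabla u=\nabla\rho+J_n(\theta-\hat\theta_n)\rho$, we find
$$
\bigl\|\Pi(\theta\in\cdot\mid Y)-N(\hat\theta_n,J_n^{-1})\bigr\|_{\rm TV}\le2\omega+\frac C{\sqrt{nT}}\int\bigl|\nabla\rho+J_n(\theta-\hat\theta_n)\rho\bigr|\,d\theta .
$$
By (6.9)–(6.12) and $D_n\le T\le n$, the expectation of the right side is at most a multiple of $\sqrt{D_n/T}+\kappa_n/\sqrt{nT}$.

All eigenvalues of $J_n$ and $I_n$ are of order $nT$. The distance between $N(\hat\theta_n,J_n^{-1})$ and $N(\theta_0+\Delta_n,I_n^{-1})$ is therefore at most a multiple of
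$$
\sqrt{nT}\,|\hat\theta_n-\theta_0-\Delta_n|+\|J_n-I_n\|/(nT).
$$
By (2.2), this has expectation $O(T^{-1/2})$. Since $D_n\ge1$, the theorem follows. ∎

### 6.4 Proof of Lemma 2.4

We combine three known devices: approximate independence of permutation mixtures [15], moment matching [11], and Barron's bound on the divergence from a mixture [2].

**Step 1: sampling without replacement.** Under $\bar{\mathbb P}_0$ the true effects are used in random order. Given the first $i$ effects and rows, the next row has density $p_{\theta_0,G^{(i)}}$, where $G^{(i)}$ is the empirical distribution of the $n-i$ unused effects.

The chain rule, convexity and the inequality $\mathrm{KL}\le\chi^2$ give
$$
\mathrm{KL}(\bar{\mathbb P}_0\|p_0^{\otimes n})\le\sum_{i=0}^{n-1}E\int\frac{(p_{\theta_0,G^{(i)}}-p_0)^2}{p_0}\le\sum_{i=0}^{n-1}\frac1{n-i}\int\frac{\int p_{\theta_0,\alpha}^2\,dG_n(\alpha)}{p_0}.
$$
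The last step uses the fact that sampling without replacement does not increase the variance of a mean.

Divide the true effects into at most $CN_nL^{d/2}$ groups of diameter at most $T^{-1/2}$. Let a group have $G_n$-mass $w_j$ and normalized distribution $H_j$. Then $p_0\ge w_jp_{\theta_0,H_j}$. By Jensen's inequality and (6.2), the group contributes to the last integral at most
$$
\iint\Bigl(\int\frac{p_{\theta_0,\alpha}^2}{p_{\theta_0,\alpha'}}\Bigr)dH_j(\alpha)\,dH_j(\alpha')\le C .
$$
It follows that $\mathrm{KL}(\bar{\mathbb P}_0\|p_0^{\otimes n})\lesssim N_nL^{1+d/2}$.

**Step 2: few atoms.** Assign each true effect to one of the $N_n$ covering cubes. For $\alpha$ in the cube with center $a$, expand $s\mapsto p_{\theta_0,a+s(\alpha-a)}$ in a power series.

The coefficient of $s^j$ is a homogeneous polynomial of degree $j$ in $\alpha-a$. By (6.2) and Cauchy's formula on $|s|=e$, its $L^1$ norm is at most $e^{-j}e^{CT\delta_n^2}=e^{-j}n^C$. Thus, for an integer $J\lesssim L$, the Taylor polynomial of degree $J$ approximates $p_{\theta_0,\alpha}$ within $n^{-4}/2$ in $L^1$.

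By Carathéodory's theorem, the part of $G_n$ assigned to a cube can be replaced by a measure on at most $(J+1)^d$ of its atoms, with the same moments up to degree $J$. We obtain a distribution $G'$ with $N\lesssim N_nL^d$ atoms such that $\|p_0-p_{\theta_0,G'}\|_1\le n^{-4}$.

**Step 3: prior mass.** Let
$$
\mathcal N=\{(\theta,G):|\theta-\theta_0|\le n^{-5},\ d_W(G,G')\le n^{-5}\}.
$$
By (2.3) and $N_n\le n$, we have $-\log\Pi(\mathcal N)\lesssim NL$. On $\mathcal N$, (6.3) gives $\|p_0-p_{\theta,G}\|_1\lesssim n^{-4}$.

For positive numbers, $p\log(p/p')\le(p-p')^+\{1+\log^+(p/p')\}$. Combining this with (6.3) and the Cauchy–Schwarz inequality, we find that on $\mathcal N$
$$
\mathrm{KL}(p_0\|p_{\theta,G})\lesssim T\,\|p_0-p_{\theta,G}\|_1^{1/2}\lesssim1/n .
$$

Now restrict the mixture defining $\mathbb M$ to $\mathcal N$ and apply Jensen's inequality. Every row has marginal density $p_0$ under $\bar{\mathbb P}_0$, so
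$$
\mathrm{KL}(\bar{\mathbb P}_0\|\mathbb M)\le\mathrm{KL}(\bar{\mathbb P}_0\|p_0^{\otimes n})-\log\Pi(\mathcal N)+n\sup_{\mathcal N}\mathrm{KL}(p_0\|p_{\theta,G})\lesssim N_nL^{d+1}.\qquad∎
$$

### 6.5 Proof of Theorem 5.1

Put $D=\sqrt T\,L^{3/2}$, so that $D=o(T)$.

**Step 1: the maximizer is interior.** The function $\Lambda_i(\zeta)=T^{-1}\log(p_\zeta/p_{\zeta_{0i}})(Y_i)$ is Lipschitz with constant $T^{-1}\sum_tM(Y_{it})$. Applying (6.4) to this constant and on a finite grid, and taking a union bound over $i$, we get
$$
\max_i\sup_{\zeta\in\mathcal Z}\bigl|\Lambda_i(\zeta)+\mathrm{KL}(P_{\zeta_{0i}}\|P_\zeta)\bigr|\to0
$$
in probability. The divergence is continuous on $\mathcal Z^2$ and vanishes only on the diagonal. Also $p_{\theta,G_n}\ge p_{\theta,\alpha_{0i}}/n$ and $L/T\to0$.

Hence, for each $\varepsilon>0$, with probability tending to one we have $p_{\theta,G}(Y_i)<p_0(Y_i)$ for all $i$, all $G$ and all $\theta$ with $|\theta-\theta_0|\ge\varepsilon$. Thus $\check\theta-\theta_0\to0$ in probability.

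Let $A_1$ be a compact neighborhood of $A_0$ in the interior of $A$. The same comparison now shows that, with probability tending to one, $p_{\check\theta,\alpha}(Y_i)<p_{\check\theta,G_n}(Y_i)$ for all $i$ and all $\alpha\notin A_1$. Replacing any mass of $\check G$ outside $A_1$ by a multiple of $G_n$ would then increase the likelihood. Therefore $\check G(A_1)=1$.

**Step 2: the least favorable shift.** We may shift $\check\theta$ by a small vector $s$ and transport $\check G$ by $\alpha\mapsto\alpha-\gamma_{\check\theta,\alpha}s$. The derivative of the log likelihood vanishes at $s=0$. With $\check G_i$ the probability measure proportional to $p_{\check\theta,\alpha}(Y_i)\,d\check G(\alpha)$, this says that $\sum_i\int U_{\check\theta,\alpha}(Y_i)\,d\check G_i=0$. Equivalently,
$$
J_n(\hat\theta_n-\check\theta)=\sum_i\int R_{\check\theta,\alpha}(Y_i)\,d\check G_i(\alpha). \tag{6.13}
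$$

For the rest of the proof, let $R_\zeta$ denote one coordinate of this remainder, taken with either sign. Put $\lambda=\sqrt{D/n}\to0$ and
$$
q_\zeta=e^{\lambda R_\zeta}p_\zeta,\qquad q_{\theta,G}=\int q_{\theta,\alpha}\,dG(\alpha).
$$
By Jensen's inequality and the maximizing property of $(\check\theta,\check G)$,
$$
\exp\Bigl(\lambda\sum_i\int R_{\check\theta,\alpha}(Y_i)\,d\check G_i\Bigr)\le\prod_i\frac{q_{\check\theta,\check G}}{p_{\check\theta,\check G}}(Y_i)\le\sup_{\theta,G}\prod_i\frac{q_{\theta,G}}{p_0}(Y_i). \tag{6.14}
$$

**Step 3: upper brackets.** Divide $\mathcal Z$ by a product grid into at most $n^C$ rectangles. Their sides are at most $1/T$ in the $\theta$ coordinates, and between $\delta_n/2$ and $\delta_n$ in the $\alpha$ coordinate. For a rectangle with center $\zeta$, let $\mathcal D_\zeta(s)$ be the closed complex polydisc with radii $s/T$ and $s\delta_n$ in the respective coordinates.

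For $\zeta'\in\mathcal D_\zeta(4)$, the ratio $q_{\zeta'}/q_\zeta$ is the product of $\prod_te^{u(y_t)}$ and a factor arising from $W(\theta'-\theta)$, which is bounded. Here
$$
u=\ell_{\zeta'}-\ell_\zeta\mp\lambda(\tilde\ell_{\zeta'}-\tilde\ell_\zeta),
$$
with the relevant coordinate of $\tilde\ell$.

We have $|u|\lesssim\delta_nM$. We also have $|P_\zeta u|\lesssim\delta_n^2$, because $1/T\le\delta_n^2$, $P_\zeta\dot\ell_\zeta=0$ and $P_\zeta\partial_\alpha\tilde\ell_\zeta=-P_\zeta(\tilde\ell_\zeta\,\partial_\alpha\ell_\zeta)=0$. By (6.1), (6.7) and the Cauchy–Schwarz inequality, $\|q_{\zeta'}\|_1\le n^C$.

Define $Q(y)=\sum_\zeta\sup_{\zeta'\in\mathcal D_\zeta(2)}|q_{\zeta'}(y)|$, where the sum is over the centers. Cauchy's integral formula on $\mathcal D_\zeta(4)$ shows that $\int Q\le n^C$.

By Cauchy's estimates, $\zeta'\mapsto q_{\zeta'}(y)$ is Lipschitz on $\mathcal Z$ with constant $CTQ(y)$. On each $\alpha$-interval of the grid, it is also within $2^{-J}Q(y)$ of a polynomial in $\alpha$ of degree $J$.

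Take $J$ to be a large multiple of $L$ and match the moments of $G$ up to degree $J$ on each interval. This leaves $O(L/\delta_n)=O(\sqrt{TL})$ atoms. Then round $\theta$, the atoms and their weights to grids of mesh $n^{-C'}$, for large $C'$. We obtain at most $e^{CD}$ pairs $(\theta',G')$ such that every $q_{\theta,G}$ lies below one of the functions
$$
\bar q=q_{\theta',G'}+\frac{Q}{n\int Q}.
$$
By (6.7), $\int\bar q\le\exp(C\lambda^2+C/n)$.

**Step 4: conclusion.** As in the analysis of deterministic normal means in [17], we use the inequality between arithmetic and geometric means:
$$
\mathbb E_0\prod_i\frac{\bar q}{p_0}(Y_i)=\prod_i\int\frac{\bar q\,p_{\zeta_{0i}}}{p_0}\le\Bigl(\int\bar q\Bigr)^n\le e^{CD}.
$$
By a union bound and Markov's inequality, the right side of (6.14) is at most $e^{CD}$, for a larger $C$, with probability at least $1-e^{-D}$.

Applying this to all coordinates and both signs in (6.13) gives $|J_n(\hat\theta_n-\check\theta)|\lesssim D/\lambda=\sqrt{nD}$ with probability tending to one. Hence
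$$
\sqrt{nT}\,|\check\theta-\hat\theta_n|\lesssim\sqrt{D/T}=(L^3/T)^{1/4},
$$
and (2.2) completes the proof. ∎
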